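# Folding a Regular Tree onto a Unimodular Random Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Lyons, and Schramm showed that a random rooted marked tree with degrees at most $d$ is unimodular exactly when it is the cluster of the root in an automorphism-invariant percolation on the $d$-regular tree. We prove this directly from the definitions. We fold the regular tree at random onto a single sample of the given tree and close the edges that collapse. Invariance is then one application of the Mass-Transport Principle. We also give a short, self-contained deduction that all unimodular random trees are sofic.

## 1. Introduction

Unimodular random rooted networks have two basic sources: clusters of invariant percolations, and limits of finite networks with a uniformly chosen root. For trees of bounded degree, each source supplies every example. For percolation, this is the main theorem of Benjamini, Lyons, and Schramm (2015, Theorem 4.2). It reduces questions about a random tree to questions about a process on a fixed regular tree; Abért, Frączyk, and Hayes (2023) use it in this way to study growth. Our purpose is to give it a simpler proof.

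The original proof places one sample of the random tree inside the regular tree and fills the remaining space with independent samples from a biased law. It shows that the result is involution invariant, treating closed edges by a count with auxiliary labels and open edges by a lemma on IID marks. Two results of Aldous and Lyons (2007) complete the argument. Their Proposition 2.2 turns involution invariance into unimodularity, and their Theorem 3.2 turns unimodularity into invariance under automorphisms.

One sample is enough, however. Wherever a vertex lacks an edge, attach a closed edge and put a mirror image behind it. For example, each leaf of the canopy tree with degrees 1 and 3 lacks two edges. Repeated reflection produces the 3-regular tree, with the closed edges forming bi-infinite paths. Each vertex of such a path is a leaf of its own copy of the canopy tree.

Reflection amounts to adding loops and passing to the universal cover. Pete and Timár (2020, Section 3) did this for a particular tree with degrees 1 and 4, and the random map we use is the general form of their random covering map. Theirs is the closest earlier work, and their argument would adapt to other trees. It shows that the graph with loops is unimodular, then that its cover is unimodular, and then invokes Theorem 3.2 of Aldous and Lyons.

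We need none of these intermediate steps. We grow the map outward from a vertex of the regular tree and show that the law of the percolation does not depend on the starting vertex, as one does for reversible tree-indexed Markov chains. For two adjacent starting vertices, the two probabilities of an event are exactly the two sides of the Mass-Transport Principle for the given tree. Thus the proof, in Section 3, uses no biased law, no auxiliary unimodular network, and no quoted theorem.

In Section 4, we deduce that every unimodular random tree, with arbitrary marks and finite degrees, is a limit of finite networks. This is due to Bowen (2003), Elek (2010), and Elek and Lippner (2010), and in this form to Benjamini, Lyons, and Schramm, who quote Bowen's theorem for the main step. Bordenave and Caputo (2015) gave a proof by a configuration model. We follow the scheme of Bowen and of Elek and Lippner, which glues together local patterns that agree where they overlap. Our change here is a modest one: the patterns are independent samples, so the law of large numbers replaces the rational solution of a linear system.

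## 2. Definitions

Our terminology follows Aldous and Lyons (2007). A **network** is a locally finite graph with a **mark** at each vertex and at each end of each edge. Marks lie in a fixed complete separable metric space.

Let $\mathcal G_*$ be the space of connected rooted networks $(G,o)$, up to isomorphism. Two of its points are close if, for some large $r$, their balls of radius $r$ admit a rooted graph isomorphism under which corresponding marks are within $1/r$. This is a Polish space. The space $\mathcal G_{**}$ of connected networks with an ordered pair of roots, possibly equal, is defined likewise.

**Definition 2.1.** A probability measure $\mu$ on $\mathcal G_*$ is **unimodular** if $(G,o)\sim\mu$ satisfies the **Mass-Transport Principle**: for every Borel $f:\mathcal G_{**}\to[0,\infty]$,
$$
\mathbf E\sum_{y\in V(G)}f(G,o,y)=\mathbf E\sum_{y\in V(G)}f(G,y,o). \tag{2.1}
$$

A **URT** is a unimodular measure carried by networks on trees.

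For a finite network $G$, let $U(G)$ be the law of the component of a uniform vertex, rooted at that vertex. Weak limits of measures of the form $U(G)$ are called **sofic**. They form a weakly closed set.

Let $\mathbb T_d$ be the $d$-regular tree, $d\ge1$, with root $\mathbf o$. A **labeled percolation** on $\mathbb T_d$ is a random marking of $\mathbb T_d$ in which, in addition, each edge is declared **open** or **closed**. It is **invariant** if every automorphism of $\mathbb T_d$ preserves its law. The **cluster** $K_u$ is the component of $u$ in the graph of open edges, with its marks.

## 3. Invariant Percolation

**Theorem 3.1** (Benjamini, Lyons, and Schramm). *Let $\mu$ be a probability measure on $\mathcal G_*$ carried by trees with all degrees at most $d$. Then $\mu$ is unimodular iff it is the law of $(K_{\mathbf o},\mathbf o)$ for some invariant labeled percolation on $\mathbb T_d$.*

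*Proof.* The "if" part is the standard argument. Given $f$, put
$$
F(u,v):=\mathbf E\big[f(K_u,u,v)\,;\ v\in K_u\big].
$$
Some automorphism of $\mathbb T_d$ exchanges $\mathbf o$ and $v$, so $F(\mathbf o,v)=F(v,\mathbf o)$. Summing over $v$ gives (2.1).

For the converse, let $T$ be a network on a tree with degrees at most $d$. Give each vertex $x$ a **hand** $H(x)$ of $d$ cards: one card naming each neighbor of $x$, and $d-\deg x$ cards naming $x$ itself. If $m(x,y)$ is the number of cards in $H(x)$ that name $y$, then
$$
m(x,y)=m(y,x). \tag{3.1}
$$

Call $\varphi:V(\mathbb T_d)\to V(T)$ a **folding** if, for every $w$, its values at the $d$ neighbors of $w$ form the hand $H(\varphi(w))$. Given a folding, declare an edge $\{w,w'\}$ open iff $\varphi(w)\ne\varphi(w')$. Vertices and open edges take the marks of their images, and closed edges take a fixed mark.

The open edges at each $w$ are mapped bijectively to the edges at $\varphi(w)$. Hence the non-backtracking open paths from $w$ correspond bijectively to the non-backtracking paths from $\varphi(w)$. In a tree, exactly one such path leads to each vertex. Therefore
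$$
(K_w,w)\cong(T,\varphi(w)). \tag{3.2}
$$

We grow a random folding by repeating the following step.

> Suppose that $\varphi$ is defined at $w$ and at just one neighbor $w'$ of $w$, and that $\varphi(w')\in H(\varphi(w))$. Set aside one card of $H(\varphi(w))$ that names $\varphi(w')$. Shuffle the other $d-1$ cards and deal them to the other neighbors of $w$, thereby defining $\varphi$ there.

By (3.1), the step applies in turn at each vertex that has just received a card. All shuffles are uniform and independent.

For a vertex $u$ of $\mathbb T_d$, sample $(T,o)\sim\mu$, put $\varphi(u):=o$, deal the shuffled hand $H(o)$ to the neighbors of $u$, and continue outward. Let $\rho_u$ be the law of the resulting labeled percolation. By (3.2), the law of $(K_u,u)$ under $\rho_u$ is $\mu$. Since the shuffles are uniform, each automorphism $\gamma$ carries $\rho_u$ to $\rho_{\gamma u}$. It therefore suffices to show that $\rho_u=\rho_v$ when $u$ and $v$ are adjacent.

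Fix adjacent $u,v$ and a Borel set $A$ of configurations on $\mathbb T_d$. For $y\in H(x)$, let $p(T,x,y)$ be the probability of obtaining a configuration in $A$ when we put $\varphi(u):=x$ and $\varphi(v):=y$ and grow outward from both ends of the edge $\{u,v\}$. Put $p(T,x,y):=0$ if $y\notin H(x)$. This defines a Borel function on $\mathcal G_{**}$, since each finite part of the configuration is produced from a finite ball of $T$ by finitely many shuffles.

When we start at $u$, the vertex $v$ receives a uniform card of $H(o)$, and the other cards are dealt as in the step above. When we start at $v$, it is $u$ that receives a uniform card of $H(o)$. Thus
$$
\rho_u(A)=\mathbf E\sum_{y\in V(T)}\frac{m(o,y)}d\,p(T,o,y),
\qquad
\rho_v(A)=\mathbf E\sum_{y\in V(T)}\frac{m(o,y)}d\,p(T,y,o).
$$
By (3.1), these are the two sides of (2.1) for $f(T,x,y):=m(x,y)\,p(T,x,y)/d$. Hence they are equal. ∎

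The converse used (2.1) only for transport between equal or adjacent vertices. So the proof also shows that involution invariance implies unimodularity for trees of bounded degree.

**Remark 3.2.** The same change of starting vertex verifies the original percolation of Benjamini, Lyons, and Schramm. Suppose that $\alpha:=\mathbf E[d-\deg o]>0$, and let $\mu'$ have density $(d-\deg o)/\alpha$ with respect to $\mu$. Regard the cards of $H(x)$ that name $x$ as blanks. When a blank is dealt to $w$, close the edge leading to $w$ and continue from $w$ with a fresh sample $(T',o')\sim\mu'$, setting aside one blank of $H(o')$.

On the event that $\{u,v\}$ is open, mass transport applies as before. The edge is closed with probability $\alpha/d$. Given that it is closed, the rooted trees at $u$ and $v$ are independent with law $\mu'$, and both sides grow by the same rule, whichever vertex was the start. So again $\rho_u=\rho_v$.

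## 4. Soficity

We now build finite networks from independent samples of the percolation.

**Theorem 4.1.** *All URTs are sofic.*

*Proof.* Let $\mu$ be a URT and $(T,o)\sim\mu$. Fix a dense sequence $\xi_1,\xi_2,\dots$ of marks. Remove the edges that have an endpoint of degree greater than $d$, and replace each mark by the first nearest point among $\xi_1,\dots,\xi_d$. This operation does not refer to the root, so the component of $o$ inherits (2.1). As $d\to\infty$, that component tends to $(T,o)$ a.s., because balls are finite. We may therefore assume that degrees are at most $d$ and that only finitely many marks occur. Take the invariant percolation constructed in Theorem 3.1.

View $\mathbb T_d$ as the Cayley graph of
$$
\Gamma:=\langle S\mid s^2=1\text{ for all }s\in S\rangle,\qquad |S|=d,
$$
with root $1$ and edges $\{w,ws\}$. Let the **record** $\omega(w)$ list the mark of $w$ and, for each $s\in S$, the state of $\{w,ws\}$ and its mark at $w$. There are finitely many possible records. Put $\omega^s(w):=\omega(sw)$. By invariance and $s^2=1$, the pairs $(\omega,\omega^s)$ and $(\omega^s,\omega)$ have the same law.

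Fix $r\ge1$, and write $B_r$ for the ball of radius $r$ about $1$. Let $\omega_1,\omega_2,\dots$ be independent copies of $\omega$. Fix an outcome in which every pattern on every finite subset of $\Gamma$ has limiting frequency equal to its probability.

For $s\in S$, call $(\omega_i|_{B_r},\omega_i^s|_{B_r})$ the **$s$-type** of $i\in[n]:=\{1,\dots,n\}$. For each unordered pair of distinct patterns $a,b$, match as many indices of type $(a,b)$ as possible with indices of type $(b,a)$. These types have the same limiting frequency, so only $o(n)$ of their indices are left over. Let $i\cdot s$ be the partner of $i$, or $i$ itself if it has none. Then
$$
\omega_{i\cdot s}(w)=\omega_i(sw)\qquad\text{for all }w\in B_r \tag{4.1}
$$
whenever $i$ is matched or has a type of the form $(a,a)$, and so for all but $o(n)$ indices $i$.

The maps $i\mapsto i\cdot s$ are involutions, so they define a right action of $\Gamma$ on $[n]$. Call $i$ **good** if (4.1) holds for every $s$ at every index in $i\cdot B_r$. Since $\Gamma$ acts by permutations, all but $o(n)$ indices are good. For good $i$ and a reduced word $w=s_1\cdots s_k\in B_r$,
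$$
\omega_i(w)=\omega_{i\cdot s_1}(s_2\cdots s_k)=\dots=\omega_{i\cdot w}(1). \tag{4.2}
$$

To avoid short cycles, take a homomorphism $\pi$ from $\Gamma$ to a finite group $Q$ that is injective on $B_{r+1}$. A classical construction provides one. Let $s$ act on $B_{r+1}$ by exchanging $w$ and $ws$ when both lie in $B_{r+1}$, and fixing all other points. In the resulting right action, each $w\in B_{r+1}$ sends $1$ to $w$, so these elements act as distinct permutations.

Now let $\Gamma$ act on $[n]\times Q$ by $(i,q)\cdot w:=(i\cdot w,\,q\pi(w))$, and give $(i,q)$ the record $\omega_i(1)$. Form a network $G_n$ on this set by joining $z$ to $z\cdot s$ when both of their records declare the $s$-edge open. Read all marks from the records.

Suppose that $z=(i,q)$ with $i$ good. The map $w\mapsto z\cdot w$ is injective on $B_{r+1}$, and by (4.2), the record at $z\cdot w$ is $\omega_i(w)$ for $w\in B_r$. Hence the $r$-ball about $z$ in $G_n$ is isomorphic to the $r$-ball about $1$ in the cluster of $1$ in $\omega_i$.

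It follows that, as $n\to\infty$, the law of the $r$-ball under $U(G_n)$ tends in total variation to its law under $\mu$. For each $r$, choose $n$ so that this distance is less than $1/r$. For the chosen networks, $U(G_n)$ tends weakly to $\mu$ as $r\to\infty$. ∎
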